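\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\M}{\mathrm M}
\newcommand{\A}{\mathrm A}
\newcommand{\oM}{\overline{\mathrm M}}
\newcommand{\oA}{\overline{\mathrm A}}
\newcommand{\oC}{\overline C}
\newcommand{\perf}{^{\rm perf}}
\newcommand{\vor}{^{\rm vor}}
\newcommand{\cent}{^{\rm cent}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Conv}{Conv}

\title[Extending the Torelli map by a parity count]
{Extending the Torelli map to the perfect cone\\ compactification by a parity count}
\author{Claude}
\date{Autonomous unpublished manuscript}

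\begin{document}

\begin{abstract}
  Alexeev and Brunyate proved that the Torelli map extends to a
  morphism from $\oM_g$ to the perfect cone compactification of
  $\A_g$, and that the perfect cone and 2nd Voronoi compactifications
  agree near its image. We give a short proof, in which their
  inductive construction of a quadratic form is replaced by one
  formula and a count modulo~2. The argument applies to all regular
  matroids, without Seymour's decomposition theorem. We also reprove
  their results on the central cone compactification (regularity for
  $g\le6$, failure for $g\ge9$) without lists of forbidden subgraphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Taking the jacobian of a smooth curve of genus $g\ge2$ defines the
Torelli map $\M_g\to\A_g$. Its source has the Deligne--Mumford
compactification $\oM_g$, and its target has a toroidal
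compactification $\oA_g^\tau$ for each admissible fan $\tau$. When is
the rational map $\oM_g\dashrightarrow\oA_g^\tau$ a morphism? The
classical fans are:
\begin{enumerate}
\item the perfect cone fan $\tau\perf$,
\item the 2nd Voronoi fan $\tau\vor$,
\item the central cone fan $\tau\cent$.
\end{enumerate}

Mumford and Namikawa \cite[\S18]{Nam76} proved regularity for
$\tau\vor$. The main theorem of Alexeev and Brunyate \cite{AB} says
that the map to $\oA_g\perf$ is regular for every $g$, and that the
image of $\oM_g$ lies in a Zariski open set common to $\oA_g\perf$ and
$\oA_g\vor$. For $\tau\cent$ they showed that the map is regular if
$g\le6$ and is not regular if $g\ge9$, contrary to a conjecture of
\cite{Nam73}. Regularity for $g=7,8$ was established in \cite{Vigre},
partly by computer.

The difficulty in the main theorem is to find, for a graph $G$, a
positive definite form on $H^1(G,\bZ)$ whose shortest vectors are
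exactly the nonzero classes $\pm e^*$ of the edges. In \cite[\S5]{AB}
this is done for cubic graphs by induction. The forms of three smaller
graphs are combined with weights that depend on several generic and
exceptional cases, and a perturbation then handles arbitrary graphs.
Melo and Viviani \cite{MV} extended the result to all regular
matroids, using both the theorem of \cite{AB} and Seymour's
decomposition theorem. We know of no other proof.

In this paper we write the form down. For a graph of genus $a$ it is
\[
  q_G=\frac1{2^{a-1}}\sum_{\alpha\in H_1(G,\bZ/2)}\
  \frac1{|U_\alpha|}\sum_{c\in U_\alpha}c^2,
\]
where $U_\alpha$ is the set of cycles with coefficients $0,\pm1$ that
reduce to $\alpha$. A primitive cohomology class is odd on half of the
$2^a$ classes $\alpha$, so its norm is at least~1. Equality holds when
it takes only the values $0,\pm1$ on all these cycles, and this
property singles out the $\pm e^*$. There is no induction, case
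analysis or reduction to cubic graphs.

We take from \cite{AB} the notion of an edge-minimizing metric, the
reduction of the extension problem to it, and the statement of
Lemma~\ref{lem:coedge}, for which we give a much shorter proof. Sums
over the shortest vectors in the classes modulo 2 come from the theory
of vonorms and conorms of Conway and Sloane \cite{CS92}, which has been
applied to the tropical Schottky problem in \cite{CKS,DK,Man}. To our
knowledge, their use to construct edge-minimizing metrics is new.

Sections~\ref{sec:fans} and~\ref{sec:graphs} recall the fans and the
basic facts about graphs. Section~\ref{sec:criteria} translates the
extension problem into a question about quadratic forms.
Section~\ref{sec:strong} contains the new argument and completes the
proof of the main theorem, Theorem~\ref{thm:main}.
Section~\ref{sec:integral}, which is independent of it, treats the
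central cones. Section~\ref{sec:remarks} gives the generalization to
regular matroids.

\section{The three fans}
\label{sec:fans}

Fix a lattice $\Lambda\simeq\bZ^g$. We write $B$ for quadratic forms on
$\Lambda_\bR$ and $q$ for quadratic forms on $\Lambda^*_\bR$. They are
paired by the rule $(q,v^2)=q(v)$ for $v\in\Lambda_\bR^*$. The fans are
$\GL(\Lambda)$-invariant, and their support is the cone $\oC$ of
positive semidefinite forms $B$ with rational radical. A reference for
them is \cite[\S\S8--9]{Nam80}.

\medskip
{\bf Perfect cones.} A positive definite $q$ determines the cone
$\sum\bR_{\ge0}\,v^2$, where $v$ runs over the $q$-shortest vectors of
$\Lambda^*\setminus0$. These are the nonzero cones of $\tau\perf$.

\medskip
{\bf Second Voronoi cones.} For a positive definite $B$, let
$\widehat B$ be the convex piecewise affine function whose graph is the
lower boundary of $\Conv\{(x,B(x))\mid x\in\Lambda\}$. Its domains of
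linearity form the \emph{Delaunay decomposition} of $B$. Thus a
Delaunay cell is the convex hull of the zeros in $\Lambda$ of a
function $B-\ell$, where $\ell$ is affine and $B-\ell\ge0$ on
$\Lambda$. For semidefinite $B$, the decomposition is pulled back from
the quotient by the radical. A cone of $\tau\vor$ is the closure of the
set of forms with a given Delaunay decomposition.

\medskip
{\bf Central cones.} Let $q,q'$ run over the positive definite forms
with integer values on $\Lambda^*$. The fan $\tau\cent$ consists of the
cones
\[
  \sigma_q=\{B\in\oC\mid (q,B)\le(q',B)\text{ for all }q'\}
\]
and their faces.

\medskip
The strata of $\oA_g^\tau$ are indexed by the orbits of cones of
$\tau$. By construction \cite{AMRT,FC}, the strata of an invariant
subfan $\tau'\subset\tau$ form a Zariski open subset, which as a
partial compactification of $\A_g$ depends only on $\tau'$.

\section{Graphs and edge-minimizing metrics}
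\label{sec:graphs}

Graphs are finite and connected, with oriented edges. Loops and
multiple edges are permitted. The \emph{genus} $a$ of $G$ is the rank
of the lattice of cycles $H_1(G,\bZ)$, whose dual is $H^1(G,\bZ)$. The
\emph{coedge} $e^*\in H^1(G,\bZ)$ of an edge $e$ sends a cycle to the
coefficient of $e$ in it. The coedges generate $H^1(G,\bZ)$. If $e$ is
a bridge then $e^*=0$. Otherwise $e^*$ equals $\pm1$ on a simple cycle
through $e$, so it is primitive.

The following integrality property is classical.

\begin{lemma}\label{lem:integral}
  \begin{enumerate}
  \item If $z\in H^1(G,\bZ)$ is a real combination of linearly
    independent coedges, then the coefficients are integers.
  \item For any integers $k_e\le l_e$, the vertices of the polytope
    \[
    \{x\in H_1(G,\bR)\mid k_e\le e^*(x)\le l_e\text{ for all }e\}
    \]
    lie in $H_1(G,\bZ)$.
  \end{enumerate}
\end{lemma}
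\begin{proof}
  Let $e_1^*,\dots,e_a^*$ be a basis of $H^1(G,\bR)$. No nonzero cycle
  avoids all the $e_i$, so the remaining edges form a forest. Their
  number is one less than the number of vertices, so they form a
  spanning tree. Closing up each $e_i$ in this tree gives integral
  cycles $f_i$ with $e_i^*(f_j)=\delta_{ij}$. Hence
  $z=\sum z(f_i)e_i^*$ and $x=\sum e_i^*(x)f_i$ for all $z$ and $x$.
  For (1), extend the given coedges to a basis of coedges. For (2),
  choose the basis among the inequalities that are equalities at the
  vertex.
\end{proof}

\begin{definition}[\cite{AB}]
  An \emph{edge-minimizing metric}, or \emph{emm}, is a positive
  definite form $q$ on $H^1(G,\bR)$ which is at least 1 on
  $H^1(G,\bZ)\setminus0$ and equals 1 on every nonzero coedge. It is
  \emph{strong} if every integral $z$ with $q(z)=1$ has the form
  $\pm e^*$. It is a \emph{$\bQ$-emm}, resp.\ a \emph{$\bZ$-emm}, if
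  its values on $H^1(G,\bZ)$ lie in $\bQ$, resp.\ $\bZ$.
\end{definition}

\section{Criteria for extending the Torelli map}
\label{sec:criteria}

For a graph $G$ of genus $a\le g$, choose a surjection
$\Lambda\to H_1(G,\bZ)$. This makes $H^1(G,\bZ)$ a direct summand of
$\Lambda^*$. The cone
\[
  \sigma(G)=\sum_e\bR_{\ge0}\,{e^*}^2\subset\oC
\]
is independent of the choice, up to $\GL(\Lambda)$.

If $G$ is the dual graph of a stable curve, then $\sigma(G)$ is its
monodromy cone, by the Picard--Lefschetz formula. The standard
extension theorem for maps to toroidal compactifications
\cite{AMRT,Nam80}, \cite[Ch.~IV]{FC} therefore reads as follows; see
\cite[\S\S2,\,4]{CGHL} for an exposition.

\begin{theorem}[Toroidal extension criterion]\label{thm:toroidal}
  Let $X$ be a stable curve with dual graph $G$. The map
  $\oM_g\dashrightarrow\oA_g^\tau$ is regular near $[X]$ iff some cone
  of $\tau$ contains $\sigma(G)$. In that case $[X]$ maps to the
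  stratum of the smallest such cone.
\end{theorem}

This criterion and the description of the strata in
Section~\ref{sec:fans} are our only inputs from algebraic geometry, so
the base may be a field or $\bZ$, as in \cite{AB}. The next lemma is
also well known \cite{Nam76,ER}. We include a proof for completeness.

\begin{lemma}\label{lem:voronoi}
  The cone $\sigma(G)$ belongs to $\tau\vor$.
\end{lemma}
\begin{proof}
  The radical of a form is the lineality space of its Delaunay cells,
  so we may work on $H_1(G,\bR)$. Let $e$ run over the nonbridge edges,
  and let $\mathcal D$ be the decomposition cut out by the hyperplanes
  $e^*=n$, $n\in\bZ$.

  Take $B=\sum\lambda_e{e^*}^2$ with all $\lambda_e>0$, and a maximal
  cell $\Delta=\{k_e\le e^*\le k_e+1\}$ of $\mathcal D$. The function
  $\sum\lambda_e(e^*-k_e)(e^*-k_e-1)$ has quadratic part $B$ and is
  nonnegative on the lattice. Its zeros there are the lattice points of
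  $\Delta$, whose convex hull is $\Delta$ by
  Lemma~\ref{lem:integral}(2). So $B$ has Delaunay decomposition
  $\mathcal D$.

  Conversely, let $B$ have Delaunay decomposition $\mathcal D$. The
  function $\widehat B-B$ is periodic, so its distributional Hessian
  has integral zero over the torus $H_1(G,\bR)/H_1(G,\bZ)$. The Hessian
  of $B$ is the constant $2B$. Across a wall in $\{e^*=n\}$, the
  gradient of the convex function $\widehat B$ jumps by a nonnegative
  multiple of $e^*$. So the Hessian of $\widehat B$ is a sum of the
  forms ${e^*}^2$ times nonnegative measures on the walls. Integrating
  gives $B\in\sigma(G)$. Thus $\sigma(G)$ is the closure of the set of
  forms with decomposition $\mathcal D$.
\end{proof}

The following criteria, from \cite[\S3]{AB}, unwind the definitions of
the other two fans.

\begin{lemma}\label{lem:criteria}
  \begin{enumerate}
  \item If $G$ has a strong emm then $\sigma(G)$ belongs to $\tau\perf$.
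  \item $G$ has a $\bZ$-emm iff $\sigma(G)$ lies in a cone of $\tau\cent$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may assume $a\ge1$. Extend an emm to a form $q$ on
  $\Lambda^*=H^1(G,\bZ)\oplus\bZ^{g-a}$ by adding $2\sum x_i^2$ on the
  second summand. If the emm is strong, the shortest vectors of $q$ are
  the nonzero $\pm e^*$, which proves (1). If it is a $\bZ$-emm, then
  $q(e^*)=1\le q'(e^*)$ for every nonzero coedge and every
  integer-valued positive definite $q'$. Hence
  $\sigma(G)\subset\sigma_q$.

  Conversely, let $\sigma(G)\subset\sigma_q$. A nonzero coedge $e^*$ is
  part of a basis of $\Lambda^*$, so $q'(e^*)=1$ for some $q'$. Then
  $q(e^*)=1$, and $q$ restricts to a $\bZ$-emm.
\end{proof}

\section{A formula for a strong $\bQ$-emm}
\label{sec:strong}

A \emph{$(0,1)$-cycle} is an element of $H_1(G,\bZ)$ all of whose
coefficients are $0$ or $\pm1$.

\begin{lemma}\label{lem:coedge}
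  A nonzero $z\in H^1(G,\bZ)$ satisfies $|z(c)|\le1$ for all
  $(0,1)$-cycles $c$ iff $z=\pm e^*$ for some edge $e$.
\end{lemma}
\begin{proof}
  The ``if'' part is clear. For the converse, let
  $K=\Conv\{\pm e^*\}$, a polytope with $0$ in its interior. Its polar
  is $\{x\mid |e^*(x)|\le1\text{ for all }e\}$, whose vertices are
  $(0,1)$-cycles by Lemma~\ref{lem:integral}(2). So $z\le1$ on the
  polar of $K$, that is, $z\in K$.

  Choose $t\ge1$ so that $tz$ lies on a facet of $K$. By
  Carath\'eodory's theorem, $tz$ is a convex combination of affinely
  independent vertices $u_j=\pm e_j^*$ of this facet. They are linearly
  independent, since the hyperplane of the facet misses $0$. Thus
  $z=\sum n_ju_j$ with $n_j\ge0$ and $\sum n_j=1/t\le1$. The $n_j$ are
  integers by Lemma~\ref{lem:integral}(1), so $z$ is one of the $u_j$.
\end{proof}

For a class $\alpha\in H_1(G,\bZ/2)=H_1(G,\bZ)/2H_1(G,\bZ)$, let
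$U_\alpha$ be the finite set of $(0,1)$-cycles in this class. It is
nonempty. Indeed, the support of $\alpha$ has even degree at every
vertex, so it is an edge-disjoint union of simple cycles, and orienting
each of them gives an element of $U_\alpha$.

\begin{theorem}\label{thm:formula}
  For any graph $G$ of genus $a$, the form
  \begin{equation}\label{eq:q}
    q_G(z)=\frac1{2^{a-1}}\sum_{\alpha\in H_1(G,\bZ/2)}\
    \frac1{|U_\alpha|}\sum_{c\in U_\alpha}z(c)^2
  \end{equation}
  is a strong $\bQ$-emm.
\end{theorem}
\begin{proof}
  The $(0,1)$-cycles represent all classes modulo 2, so they span
  $H_1(G,\bR)$ and $q_G$ is positive definite.

  Let $z\in H^1(G,\bZ)$ be primitive. Modulo 2 it is a nonzero linear
  function on $H_1(G,\bZ/2)$, so it is odd on exactly $2^{a-1}$ classes
  $\alpha$. For $c\in U_\alpha$ we have $z(c)^2\ge1$ if $z$ is odd on
  $\alpha$, and $z(c)^2\ge0$ if it is even. Hence $q_G(z)\ge1$, with
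  equality iff $|z(c)|\le1$ for all $(0,1)$-cycles $c$. By
  Lemma~\ref{lem:coedge}, this happens iff $z=\pm e^*$.

  Any other nonzero integral vector is $kz$ with $z$ primitive and
  $k\ge2$, and $q_G(kz)\ge4$.
\end{proof}

\begin{theorem}[Alexeev--Brunyate]\label{thm:main}
  For every $g\ge2$, the Torelli map extends to a morphism
  $\oM_g\to\oA_g\perf$. Its image is contained in a Zariski open subset
  common to $\oA_g\perf$ and $\oA_g\vor$.
\end{theorem}
\begin{proof}
  The cones belonging to both $\tau\perf$ and $\tau\vor$ form an
  invariant subfan of each, and so define a common open subset $W$ of
  the two compactifications. Every $\sigma(G)$ is in this subfan, by
  Lemma~\ref{lem:voronoi}, Lemma~\ref{lem:criteria}(1) and
  Theorem~\ref{thm:formula}. By Theorem~\ref{thm:toroidal}, the Torelli
  map is regular at every stable curve and sends it into $W$.
\end{proof}

\begin{example}
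  For $G=K_4$, the nonzero classes $\alpha$ are the four triangles and
  the three quadrilaterals, and $q_G=\frac14\sum c^2$, summed over these
  seven cycles. Each edge lies on four of them, so $q_G(e^*)=1$.
\end{example}

\section{$\bZ$-emms and short cycles}
\label{sec:integral}

As observed in \cite[\S4]{AB}, a $\bZ$-emm $q$ makes $H^1(G,\bZ)$ a
root lattice, with $z\cdot z=2q(z)$. That is, the lattice is even,
positive definite and generated by its \emph{roots}, the vectors with
$z\cdot z=2$. The nonzero coedges are roots.

In an orthogonal decomposition of a root lattice, each root lies in
one summand. The irreducible root lattices are $A_n$, $D_n$, $E_6$,
$E_7$, $E_8$ \cite[Ch.~4]{CS99}. Here $D_n\subset\bZ^n$ consists of the
vectors with even coordinate sum, its roots have two nonzero
coordinates $\pm1$, and $A_{n-1}\subset D_n$.

In \cite{AB}, the types $A$ and $D$ are related to embeddings of $G$
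in surfaces, and the next two theorems are deduced from Archdeacon's
list of 103 obstructions for the projective plane. We use the length of
a shortest cycle instead.

\begin{theorem}\label{thm:nine}
  For every $g\ge9$ there is a cubic graph of genus $g$ with no
  $\bZ$-emm. Hence $\oM_g\dashrightarrow\oA_g\cent$ is not regular for
  $g\ge9$.
\end{theorem}
\begin{proof}
  Take vertices $u_i,v_i$ for $i\in\bZ/(g-1)$, and join $u_i$ to $v_i$,
  $v_{i+1}$ and $v_{i+3}$. The edges of the first two kinds form a
  Hamiltonian cycle. So this cubic graph $G$ is connected and
  bridgeless, with $3g-3$ edges and genus $g$. It is simple and
  bipartite. It has no 4-cycles, because the differences
  $\pm1,\pm2,\pm3$ of $\{0,1,3\}$ are distinct modulo $g-1$. So every
  nonzero cycle involves at least 6 edges.

  Suppose that $G$ has a $\bZ$-emm. The three coedges at a vertex are
  roots with a vanishing signed sum, so no two of them are orthogonal.
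  As $G$ is connected, the root lattice is irreducible. Its rank is
  $g\ge9$, so it is $A_g$ or $D_g$, and it embeds isometrically in
  $\bZ^{g+1}$. The coordinates of this embedding are cycles
  $c_k\in H_1(G,\bZ)$, and at least $g$ of them are nonzero. Then
  \[
    6g-6=\sum_e e^*\cdot e^*=\sum_k\sum_e e^*(c_k)^2\ge6g,
  \]
  a contradiction.

  Finally, $G$ is the dual graph of a stable curve of genus $g$ with
  rational components. Lemma~\ref{lem:criteria}(2) and
  Theorem~\ref{thm:toroidal} give the second statement.
\end{proof}

\begin{theorem}\label{thm:six}
  A graph of genus $a\le6$ has a $\bZ$-emm. Hence
  $\oM_g\to\oA_g\cent$ is regular for $g\le6$.
\end{theorem}
\begin{proof}
  The second statement follows from the first by
  Lemma~\ref{lem:criteria}(2) and Theorem~\ref{thm:toroidal}. We prove
  the first by induction on $a$, with the extra assertion that the root
  lattice can be taken irreducible if $1\le a\le5$. The case $a\le1$ is
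  clear.

  Contracting a nonloop edge preserves $H^1$ and removes one coedge from
  the list. So we may eliminate vertices of degree 1 and 2, which loses
  only coedges that are zero or repeated up to sign. We may also split
  vertices of degree $\ge4$, which only adds coedges. Thus we may assume
  that $G$ is cubic, with $2a-2\le10$ vertices.

  If $G$ has no cycle of length $\le4$, it is the Petersen graph and
  $a=6$. This graph is the 1-skeleton of the antipodal quotient of the
  dodecahedron. The six face boundaries $c_k$ are linearly independent,
  since $H_2(\bR\mathbb P^2,\bR)=0$. Each edge lies on two of them, and
  in particular $\sum c_k\in2H_1(G,\bZ)$. So $\frac12\sum c_k^2$ is a
  $\bZ$-emm, as in \cite[\S4]{AB}.

  Otherwise, let $c=e_0+\dots+e_{k-1}$ be a shortest cycle, with
  $k\le4$ and the edges numbered and oriented along it. Put
  $L=H^1(G\setminus e_0,\bZ)$, and write $\bar z\in L$ for the
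  restriction of $z$. The map $z\mapsto(\bar z,z(c))$ identifies
  $H^1(G,\bZ)$ with $L\oplus\bZ$. By induction, $L$ is an irreducible
  root lattice of rank $\le5$, so we may embed it in $D_6$. For
  $0<i<k$, let $p_i\in L$ be the restriction of $e_i^*$. It is a root or
  zero. We claim that there is a vector $w\in\bR^6$ with
  \begin{equation}\label{eq:w}
    w\cdot w<2,\qquad 0\ne w\cdot L\subset\bZ,\qquad
    w\cdot p_i=1\ \text{ whenever }p_i\ne0.
  \end{equation}
  Granting this, put
  \[
    q(z)=\tfrac12\,\bar z\cdot\bar z-z(c)\,w\cdot\bar z+z(c)^2.
  \]
  This form is integer-valued and equals 1 on the nonzero coedges. It is
  positive definite, since
  $2q(z)=|\bar z-z(c)w|^2+(2-w\cdot w)z(c)^2$. The new lattice is
  generated by $L$ and the root $e_0^*=(0,1)$, which is not orthogonal
  to $L$, so it is irreducible.

  To prove the claim, we first show that $p_i\cdot p_j\ge0$ for all
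  $i,j$. Up to sign, $p_i-p_{i+1}$ is the coedge of the third edge at
  the vertex between $e_i$ and $e_{i+1}$, so it is a root or zero. Hence
  $p_i\cdot p_{i+1}\ge1$ if both vectors are nonzero. This leaves the
  product $p_1\cdot p_3$ when $k=4$.

  In that case $G$ is simple and triangle-free. It has no cut of at most
  two edges. Indeed, the smaller side would have $n\le5$ vertices and at
  least $(3n-2)/2>n^2/4$ edges, exceeding Mantel's bound $n^2/4$ for
  triangle-free graphs. So the coedges of $G$ are nonzero and distinct
  up to sign, and $G\setminus e_0$ is bridgeless. It follows that the
  $p_i$ are roots with $p_1\cdot p_2=p_2\cdot p_3=1$. The class
  $z=(e_1^*-e_0^*)+(e_3^*-e_2^*)$ is a signed sum of the coedges of two
  different edges, because $c$ has no chord. So $z\ne0$, and since
  $z(c)=0$, also $\bar z\ne0$. Therefore
  $0<|p_1-p_2+p_3|^2=2+2\,p_1\cdot p_3$, and the integer $p_1\cdot p_3$
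  is nonnegative.

  Suppose now that no coordinate takes both signs on the $p_i$. Take
  $w=(\pm\frac12,\dots,\pm\frac12)$ with signs agreeing with those of
  all the $p_i$, or with those of some root of $L$ if there is no
  nonzero $p_i$. This satisfies \eqref{eq:w}. In the remaining case, two
  of the $p_i$ have opposite signs in one coordinate. Their product is
  nonnegative, so they agree in their other nonzero coordinate and are
  orthogonal. They must then be $p_1$ and $p_3$. The vector
  $w=\frac12(p_1+p_3)$ is a coordinate vector up to sign, and it
  satisfies \eqref{eq:w}.
\end{proof}

\section{Generalization and concluding remarks}
\label{sec:remarks}

\subsection{Regular matroids}
Let $V\subset\Lambda^*\setminus0$ be a finite \emph{unimodular} system:
every linearly independent subset of $V$ is part of a $\bZ$-basis of
$\Lambda^*$. The following theorem was suggested in \cite[6.3]{AB} and
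proved in \cite{MV} by means of Seymour's decomposition.

\begin{theorem}[Melo--Viviani]
  The cone $\sum_{v\in V}\bR_{\ge0}\,v^2$ belongs to both $\tau\perf$
  and $\tau\vor$.
\end{theorem}
\begin{proof}
  Replace the coedges by $V$, the lattice $H^1(G,\bZ)$ by the direct
  summand of $\Lambda^*$ generated by $V$, and $H_1(G,\bZ)$ by the dual
  $H$ of this summand. Lemma~\ref{lem:integral} holds by unimodularity.
  The proofs of Lemmas~\ref{lem:voronoi}, \ref{lem:criteria}(1),
  \ref{lem:coedge} and Theorem~\ref{thm:formula} use the graph in only
  one other place, to show that $U_\alpha\ne\emptyset$.

  So let $y\in H$ represent $\alpha\in H/2H$. The polytope
  \[
    \{x\in H_\bR\mid \lfloor v(y)/2\rfloor\le v(x)\le\lceil v(y)/2\rceil
    \text{ for all }v\in V\}
  \]
  contains $y/2$. Hence it has a vertex $x$, which lies in $H$. Then
  $|v(y-2x)|\le1$ for all $v\in V$, so $y-2x\in U_\alpha$.
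\end{proof}

\subsection{Vonorms}
Let $B=\sum\lambda_e{e^*}^2$, summed over the nonbridge edges, with all
$\lambda_e>0$. Then $U_\alpha$ is the set of $B$-shortest vectors in the
class $\alpha$. Their common norm $\mu(\alpha)$ is the vonorm of
\cite{CS92}. Pairing \eqref{eq:q} with $B$ gives
$2^{1-a}\sum_\alpha\mu(\alpha)=\sum\lambda_e$. This identity also
follows from the Fourier relation between vonorms and conorms, which is
used in \cite{CKS} to recover the edge lengths of a tropical curve.
What Theorem~\ref{thm:formula} adds is that $q_G>1$ on all nonzero
integral classes other than the $\pm e^*$.

\begin{thebibliography}{CGHL17}

\bibitem[AB12]{AB}
V.~Alexeev and A.~Brunyate, \emph{Extending the Torelli map to toroidal
compactifications of Siegel space}, Invent. Math. \textbf{188} (2012),
175--196; arXiv:1102.3425.

\bibitem[ALT+12]{Vigre}
V.~Alexeev, R.~Livingston, J.~Tenini, et al., \emph{Extended Torelli map
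to the Igusa blowup in genus 6, 7, and 8}, Exp. Math. \textbf{21}
(2012); arXiv:1105.4384.

\bibitem[AMRT75]{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.~Tai, \emph{Smooth
compactification of locally symmetric varieties}, Math. Sci. Press,
1975.

\bibitem[CGHL17]{CGHL}
S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, and R.~Laza,
\emph{Extending the Prym map to toroidal compactifications of the moduli
space of abelian varieties}, with an appendix by M.~Dutour Sikiri\'c,
J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1403.1938.

\bibitem[CKS19]{CKS}
L.~Chua, M.~Kummer, and B.~Sturmfels, \emph{Schottky algorithms:
classical meets tropical}, Math. Comp. \textbf{88} (2019), 2541--2558.

\bibitem[CS92]{CS92}
J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices. VI.
Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London
Ser. A \textbf{436} (1992), 55--68.

\bibitem[CS99]{CS99}
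J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and
groups}, 3rd ed., Springer, 1999.

\bibitem[DK22]{DK}
M.~Dutour Sikiri\'c and M.~Kummer, \emph{Iso edge domains}, Expo. Math.
\textbf{40} (2022).

\bibitem[ER94]{ER}
R.~M. Erdahl and S.~S. Ryshkov, \emph{On lattice dicing}, European J.
Combin. \textbf{15} (1994), 459--481.

\bibitem[FC90]{FC}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties},
Springer, 1990.

\bibitem[Man26]{Man}
Y.~Mandelshtam, \emph{Nonnegative conorms, regular matroids, and the
tropical Schottky problem}, arXiv:2608.28783 (2026).

\bibitem[MV12]{MV}
M.~Melo and F.~Viviani, \emph{Comparing perfect and 2nd Voronoi
decompositions: the matroidal locus}, Math. Ann. \textbf{354} (2012),
1521--1554.

\bibitem[Nam73]{Nam73}
Y.~Namikawa, \emph{On the canonical holomorphic map from the moduli space
of stable curves to the Igusa monoidal transform}, Nagoya Math. J.
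\textbf{52} (1973), 197--259.

\bibitem[Nam76]{Nam76}
Y.~Namikawa, \emph{A new compactification of the Siegel space and
degeneration of Abelian varieties. I, II}, Math. Ann. \textbf{221}
(1976), 97--141, 201--241.

\bibitem[Nam80]{Nam80}
Y.~Namikawa, \emph{Toroidal compactification of Siegel spaces}, Lecture
Notes in Math., vol. 812, Springer, 1980.

\end{thebibliography}

\end{document}
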